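# Exact stability threshold of phase jump lines in nematic electroconvection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear stability of a phase jump line (PJL), across which the phase of a roll pattern changes by π, in the standard amplitude equations of nematic electroconvection. We find its neutral mode in closed form, with a threshold given by the root of a cubic. On one side of this threshold the PJL is unstable for all parameters. On the other side we prove stability against all two-dimensional perturbations when the director relaxes fast and the phase coupling $\beta$ is small. Near $C_1=1$, increasing $\beta$ produces an oscillatory instability that closes the stable window. The published numerical example of a stabilizing PJL turns out to be unstable at its threshold.

## 1. Introduction

A jump of π in the phase of a periodic pattern normally does not last. In the real Ginzburg–Landau equation the corresponding kink is a saddle, and the phase unwinds [1]. Here we show when coupling to a second, weakly damped field makes such a kink stable.

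In nematic electroconvection this field is the in-plane director angle, whose interaction with the rolls is described by the *standard model* [2,3]. Tatsumi, Rossberg and Sano [4] observed stable PJL in a twisted cell, and they cite simulations of PJL in this model by Zhao [5]. Using numerical shooting and an exact solution at $C_1=1$, they concluded that PJL can stabilize before the surrounding rolls destabilize, but probably only for $C_1>1$ and $\beta\gtrsim0$. Their analysis concerns perturbations that are uniform along the line.

Extended defects in twisted cells have also been studied by Skaldin, Delev and co-workers, who describe the motion of dislocations along them by a sine-Gordon equation [6]. Pulses stabilized by a diffusing field have been analysed in a different Ginzburg–Landau system [7]. We know of no formula for the PJL threshold, and no proof that a PJL is ever stable.

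We use Evans functions with their sign argument [8] and their continuation to a branch point [9,10]. We also use tridiagonalization by orthogonal polynomials [11]. These methods are known. The new observations are that the neutral problem is hypergeometric, and that for $\beta=0$ the eigenvalue problem becomes a birth–death recurrence with a maximum principle.

We first describe the model, then state the results, and then prove them.

## 2. Model Setup

The rescaled model for the roll amplitude $A$ and director angle $\phi$ is

$$\tau\partial_tA=(1+\partial_x^2+\partial_y^2-2iC_1\phi\,\partial_y-C_2\phi^2-|A|^2)A+i\beta A\,\partial_y\phi,\tag{1a}$$

$$\partial_t\phi=-h\phi+\partial_y^2\phi+K_3\partial_x^2\phi-2|\Gamma|\,\mathrm{Im}\{A^*(\partial_y-i\phi)A\},\tag{1b}$$

with $\tau,C_1,|\Gamma|>0$ and $K_3\ge0$. The control parameter $h$ decreases as the voltage increases.

The sign of the $C_1$ term is that of Ref. [3] and of Eqs. (6a) and (12) of Ref. [4]. In Ref. [4] this sign is misprinted in Eq. (3a), as is the sign of $|\Gamma|$ in Eq. (6b).

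The PJL is the solution $A=\tanh(y/\sqrt2)$, $\phi=0$. We set

$$\xi=y/\sqrt2,\qquad T=\tanh\xi,\qquad S=\operatorname{sech}^2\xi,\qquad \gamma=4|\Gamma|,$$

and consider perturbations proportional to $e^{\sigma t+ikx}$. The perturbation of $\mathrm{Re}\,A$ decouples and decays, apart from the translation mode. For $a=\mathrm{Im}\,\delta A$ and $F=\sqrt2\,\delta\phi$, with primes denoting $\partial_\xi$,

$$\Lambda a-a''-2Sa=-2C_1SF+\beta TF',\tag{2a}$$

$$NF-F''+\gamma SF=-\gamma(Ta'-Sa),\tag{2b}$$

where

$$\Lambda=2(\tau\sigma+k^2),\qquad N=N_0+2(\sigma+K_3k^2),\qquad N_0=2h-\gamma .$$

Far from the line, waves $e^{im\xi}$ obey $(\Lambda+m^2)(N+m^2)=\beta\gamma m^2$. They have $\mathrm{Re}\,\sigma<0$ for $(k,m)\ne(0,0)$ if

$$h>h_0=2|\Gamma|\max(1,1+\beta).$$

This is the zig-zag threshold for $\beta>0$ and the abnormal-roll threshold for $\beta<0$. We assume $h>h_0$ throughout. Then $N_0>0$, and we can define $\kappa>0$ by

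$$\kappa^2=N_0-\beta\gamma=2h-\gamma(1+\beta).$$

We call the PJL *stable* if (2) has no nontrivial bounded solution with $\mathrm{Re}\,\sigma\ge0$ and real $k$, other than at $\sigma=k=0$. We call it *unstable* if there is one with $\mathrm{Re}\,\sigma>0$.

## 3. Results

The results are governed by the cubic

$$Z(z)=z(z+1)(z+2)+\gamma(1+\beta)z-2\gamma(C_1-1).\tag{3}$$

For $C_1>1$ it is negative at $0$ and convex for $z>0$, so it has exactly one positive root $\rho$. We define

$$h_c=2|\Gamma|(1+\beta)+\tfrac12\rho^2,\tag{4}$$

so that $h=h_c$ means $\kappa=\rho$.

**I. Instability.** *For all $\tau$, $K_3$, $\Gamma$ and $\beta$, the PJL is unstable if $C_1\le1$, or if $C_1>1$ and $h>h_c$. A stable PJL requires*

$$\frac{h-h_0}{h_0}<\frac{(C_1-1)^2}{2},\tag{5}$$

*and, if $\beta<0$, also*

$$C_1-1>\tfrac32|\beta|+\left(1+\tfrac\gamma2\right)\sqrt{|\beta|/\gamma}.\tag{6}$$

**II. The neutral mode.** *At $h=h_c$, Eqs. (2) have for $\sigma=k=0$ the bounded solution*

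$$F=\operatorname{sech}^\rho\xi,\qquad a=BF+\frac D\gamma\,T\int_0^\xi F\,d\xi,\tag{7}$$

*where*

$$B=1+\beta+\frac{\rho(\rho+1)}\gamma,\qquad D=\gamma(\rho B-\beta)=\gamma\,[2(C_1-1)-\beta]-2\rho(\rho+1).$$

*If $\rho<2$ and $D<0$, the PJL is unstable at $h_c$ and on both sides of it, for all $\tau$ and $K_3$. The condition $D<0$ holds whenever $\beta\ge2(C_1-1)$.*

The example of Ref. [4] has $\Gamma=-0.6$, $\beta=0.3$ and $C_1=1.1$. It gives $\rho\approx0.089$, $h_0=1.56$ and $h_c\approx1.564$. Since $\beta>2(C_1-1)$, a growing mode exists at this neutral point, contrary to the numerical finding reported there.

**III. Stability.** *Fix $\Gamma$, $\theta<1$ and $C_*<2+3/|\Gamma|$. There is $\varepsilon>0$ such that, if*

$$1<C_1\le C_*,\qquad |\beta|+1/\tau+K_3\le\varepsilon,\qquad\beta\le\theta\rho,$$

*then the PJL is stable for every $h$ with $h_0<h<h_c$.*

By I, this interval is sharp. For fixed $C_1$ in the range $1<C_1\le C_*$, it is nonempty for small $\beta$ of either sign. Some upper bound on $1/\tau+K_3$ is unavoidable (Sec. 4.4).

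**IV. The stability diagram near $C_1=1$.** *Let $C_1\to1^+$ and $\beta\to0$ at fixed $\Gamma$, so that $\rho\simeq2\gamma(C_1-1)/(2+\gamma)$. Suppose $\beta/\rho\to b\in[0,\infty]$ and $\kappa/\rho\to s\in[0,1)$, and write $t_+=\max(t,0)$.*

- *If $1-s^2<2(b-1)_+^2$ and $1/\tau$ stays bounded, the PJL is eventually unstable.*
- *If $1-s^2>2(b-1)_+^2$ and $1/\tau+K_3\to0$, it is eventually stable.*

To leading order the stable window is therefore

$$h_0<h<h_c-(\beta-\rho)_+^2 .\tag{8}$$

For $\beta>\rho$ its upper edge is oscillatory, with frequency $\beta(\beta-\rho)^2/(\gamma\tau)$. The window closes at $\beta=(1+1/\sqrt2)\rho$.

## 4. Theory

Throughout, $\mathrm{Re}\,\sigma\ge0$. The principal roots $q=\sqrt\Lambda$ and $p=\sqrt N$ then lie in the sector $|\arg|\le\pi/4$. Equations (2) are reflection symmetric, so modes $U=(a,F)$ can be taken even or odd.

### 4.1 Matching to the far field

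Outer solutions $e^{-\lambda\xi}$ satisfy

$$(\lambda^2-\Lambda)(\lambda^2-N)+\beta\gamma\lambda^2=0.$$

For $\Lambda\neq0$, two roots $\lambda_1,\lambda_2$ have positive real part. By continuity from large $\sigma$, their product is $qp$. Their sum $r$ then obeys

$$r^2=(q+p)^2-\beta\gamma .\tag{9}$$

Substitution shows that the decaying outer solutions form the plane $U'=-MU$, with

$$M=\frac1{q+p}\begin{pmatrix}rq&\beta p\\-\gamma q&rp\end{pmatrix},\qquad \operatorname{tr}M=r,\quad\det M=qp .$$

We represent this plane by $W_\infty=(q+p)\,(e_1,-Me_1)\wedge(e_2,-Me_2)$, where $e_1,e_2$ are the unit vectors. Up to sign, its components are $q+p$, the four entries of $(q+p)M$, and $(q+p)qp$. Thus $W_\infty=qW_1+pW_2$, with $W_{1,2}$ polynomial in $q,p,r$.

The wedge product of two solutions of (2) obeys $W'=(\mathcal A+\mathcal R)W$, where $\mathcal A$ is constant and $\mathcal R=O(e^{-2\xi})$. The eigenvalues of $\mathcal A+r$ are $0,2\lambda_1,2\lambda_2,r,r,2r$. None has negative real part, so the Volterra equation for $V=e^{r\xi}W$,

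$$V(\xi)=W_\infty-\int_\xi^\infty e^{(\mathcal A+r)(\xi-\xi')}\mathcal R(\xi')V(\xi')\,d\xi',$$

is solved by its Neumann series. The solution is linear in $W_\infty$ and analytic in $\Lambda,N,r$ and the parameters. The decay of $\mathcal R$ preserves analyticity near points where the exponents vanish; this is the gap lemma [9]. Solutions in the plane $W$ obey $U'=-(M+O(e^{-\xi}))U$.

Let $E$ and $E_o$ be the $(a',F')$ and $(a,F)$ components of $W(0)$. An even mode exists exactly when $E=0$, and an odd mode exactly when $E_o=0$. We have

$$E=qE_1+pE_2\tag{10}$$

with $E_{1,2}$ analytic in $q,p,r$, and likewise for $E_o$.

*Eigenvalues are bounded.* Multiply (2b) by $\bar F$ and use $Ta'-Sa=(Ta)'-2Sa$. In $L^2$ norms,

$$\|F'\|^2+\gamma\|S^{1/2}F\|^2\le\gamma\|a\|\left(\|F'\|+2\|S^{1/2}F\|\right).$$

So $\|F'\|$ and $\|S^{1/2}F\|$ are at most a constant times $\|a\|$. Multiplying (2a) by $\bar a$ then gives

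$$\big|\Lambda\|a\|^2+\|a'\|^2\big|\le\text{const}\,\|a\|^2.$$

Hence $|\Lambda|$ is bounded by a constant that depends only on $\gamma$ and on bounds for $C_1$ and $|\beta|$.

*$E>0$ for large real $\sigma$.* By this bound, the real function $E$ keeps its sign as $C_1$ and $\beta$ are turned off. For $C_1=\beta=0$, one decaying solution has $a=e^{-q\xi}(q+T)/(q+1)$. The other has $a=0$ and $F$ positive and convex, so $F'(0)<0$. Therefore $E=(q+p)(1-q)F'(0)>0$.

### 4.2 Neutral modes

Let $\Lambda=0$ and $w=Ta'-Sa$. Equation (2a) becomes $w'=2C_1STF-\beta T^2F'$. Eliminating $w$ with (2b) gives

$$F'''-[\kappa^2+\gamma(1+\beta)S]F'-2\gamma(C_1-1)STF=0.\tag{11}$$

The left side maps $\operatorname{sech}^z\xi$ to

$$-T\left[z(z^2-\kappa^2)\operatorname{sech}^z\xi-Z(z)\operatorname{sech}^{z+2}\xi\right].$$

Thus for $\nu=\kappa$, and for $\nu=0$ if $\kappa<2$, Eq. (11) has on $\xi>0$ the solution

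$$F_\nu=\sum_{j\ge0}c_j\operatorname{sech}^{\nu+2j}\xi,\qquad c_0=1,\qquad\frac{c_{j+1}}{c_j}=\frac{Z(z)}{(z+2)[(z+2)^2-\kappa^2]}\bigg|_{z=\nu+2j}.$$

The ratio is $1-3/(2j)+O(j^{-2})$, so $j^{3/2}c_j$ converges. Since $T\sum_j j^{-1/2}(1-T^2)^j\to\sqrt\pi$ as $T\to0$, we obtain

$$F_\nu'(0^+)=-Z(\nu)\,G_\nu,\qquad G_\nu=2\sqrt\pi\lim_{j\to\infty}\frac{j^{3/2}c_j}{Z(\nu)}.$$

The factor $Z(\nu)$ cancels in $G_\nu$, which is a convergent infinite product, analytic in $\kappa$ and the parameters. It is positive if $Z(\nu+2j)>0$ for all $j\ge1$.

At $q=0$ the plane $W$ is spanned by the phase shift $U_0=(T,0)$ and the decaying solution $U_\kappa$ with $F=2^{-\kappa}F_\kappa\sim e^{-\kappa\xi}$. More precisely, $W=p\,U_0\wedge U_\kappa$. Hence

$$E|_{q=0}=p\,\Phi(\kappa),\qquad\Phi(\kappa)=-2^{-\kappa}Z(\kappa)G_\kappa,\qquad E_o|_{q=0}=0.\tag{12}$$

*Proof of I.* Write

$$Z(z)=z(z^2+\beta\gamma+3z+2+\gamma)-2\gamma(C_1-1).$$

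For $z\ge\kappa$ we have $z^2+\beta\gamma\ge N_0>0$. So $Z>0$ on $[\kappa,\infty)$ if $C_1\le1$, and also if $C_1>1$ and $\kappa>\rho$. Then $E<0$ at $\sigma=k=0$, while $E>0$ for large $\sigma$. There is therefore a positive eigenvalue.

Stability thus requires

$$\kappa(N_0+3\kappa+2+\gamma)\le2\gamma(C_1-1).$$

For $\beta<0$ we have $\kappa^2>\gamma|\beta|$, which gives (6). For either sign of $\beta$,

$$\frac{h-h_0}{h_0}\le\frac{\kappa^2}\gamma<\frac{4\gamma(C_1-1)^2}{(2+\gamma)^2}\le\frac{(C_1-1)^2}2,$$

which is (5). ∎

*Proof of II.* For the functions (7), $w=-\beta F-(B-\beta)SF$. This satisfies (2b) when $\kappa=\rho$. It satisfies the equation for $w'$ because $Z(\rho)=0$.

We next expand in $q$ at fixed $N$, for $0<\kappa<2$. The exponents are $\lambda_1=qp/\kappa+O(q^2)$ and $\lambda_2=\kappa+O(q^2)$. The slow solution is

$$e^{-\lambda_1\xi}\left(1,\ \frac{\gamma\lambda_1}{N-\lambda_1^2}\right)$$

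plus corrections forming a Frobenius series in $e^{-2\xi}$. This series is nonresonant and analytic in $\lambda_1$. Because $\Lambda=O(\lambda_1^2)$, its first-order term in $\lambda_1$ is $(\gamma\lambda_1/N)U_*$, where $U_*$ solves the $\Lambda=0$ problem with $F=F_0$. So

$$W=p\,(1+O(q))\left(U_0+\frac{\gamma q}{p\kappa}U_*\right)\wedge U_\kappa+O(q^2).\tag{13}$$

At $\kappa=\rho$, the solution $2^\rho U_\kappa$ equals (7) minus $a(\infty)U_0$, where $a(\infty)=(D/\gamma)\int_0^\infty\operatorname{sech}^\rho\xi\,d\xi$. Hence $U_\kappa'(0)=(-2^{-\rho}a(\infty),0)$. Also $F_0'(0)=2\gamma(C_1-1)G_0>0$. Inserting these in (13) gives

$$\partial_qE\big|_{q=0,\ \kappa=\rho}=2^{-\rho}\,\frac D\rho\;2\gamma(C_1-1)\,G_0\int_0^\infty\operatorname{sech}^\rho\xi\,d\xi .\tag{14}$$

At $k=0$ we have $N-N_0=O(q^2)$. So if $D<0$, then $E<0$ for some small $\sigma>0$, and this persists for nearby $h$. As before, a positive eigenvalue follows. ∎

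Three further facts will be needed.

*(a) Odd modes.* Let $\beta=0$ and $C_1\ge1$. An odd solution at $\Lambda=0$ has $F(0)=F''(0)=0$, by (2b). By (11), either $F\equiv0$ or $|F''|$ is strictly increasing for $\xi>0$. No nontrivial combination of $U_*$ and $U_\kappa$ is therefore odd, since its $F$ is bounded and nonzero. By (13), $\partial_qE_o\ne0$ at $q=0$.

*(b) The limit $q,p,r,\beta\to0$.* If $(q,p,r)$ satisfies (9), so does $(0,p+q,r)$. The derivation of (12) also holds for complex $\kappa$, so $E_2(0,p+q,r)=\Phi(r)$. By analyticity, (10) becomes

$$E=q\alpha+p\,\Phi(r),\qquad E_o=q\alpha_o .\tag{15}$$

The limits $\alpha^0$ and $\alpha_o^0$ of the coefficients are continuous in $C_1$. They are generated by $W_1$, which in the limit is the plane $a'=0$, $F'=\gamma a$. Thus $\alpha^0$ (respectively $\alpha^0_o$) vanishes only if the problem with $\Lambda=N=\beta=0$ has an even (respectively odd) solution with

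$$a'\to0,\qquad F'-\gamma a\to0\qquad\text{exponentially as }\xi\to\infty.\tag{16}$$

Such a solution has $F''\to0$. If it is odd, (a) gives $F\equiv0$, so $a\propto T$, which violates (16). Hence $\alpha_o^0\ne0$ for $C_1\geq1$.

*(c) The additional limit $C_1\to1$.* Let $G>0$ be the common limit of $G_0$ and $G_r$. Then

$$\Phi(r)=-(2+\gamma)G\,(r-\rho)(1+o(1)).$$

To find $\alpha^0$, take $\beta=0$ and $\rho\to0$ in (14). In this limit

$$\frac D\rho\to\gamma,\qquad\frac{2\gamma(C_1-1)}\rho\to2+\gamma,\qquad\rho\int_0^\infty\operatorname{sech}^\rho\xi\,d\xi\to1.$$

Comparison with (15) gives $\alpha^0=\gamma(2+\gamma)G$, and so

$$\frac E{(2+\gamma)G}=\gamma q\,(1+o(1))-p\,(r-\rho)(1+o(1)).\tag{17}$$

### 4.3 Stabilization of PJL by a fast director

Let $\beta=0$ and $1\le C_1<2+3/|\Gamma|$. Then $Z(2)>0$, so $\rho<2$; we put $\rho=0$ if $C_1=1$. Let $p$ be real with $0\le p\le\rho$. We show that

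$$E\ne0\quad\text{and}\quad E_o\ne0\qquad\text{for }\ \mathrm{Re}\,\Lambda\ge0,\ \Lambda\ne0.\tag{18}$$

Otherwise (2) has a solution on the whole line with $a$, $a'$ and $F'$ decaying exponentially. Its component $F$ decays if $p>0$ and is bounded if $p=0$.

Let $Q_n$ be the Gegenbauer polynomial for the weight $(1-T^2)^p$, normalized by $Q_n(1)=1$. Put

$$\psi_n=\operatorname{sech}^p\xi\;Q_n(T),\qquad\ell=n+p.$$

These associated Legendre functions satisfy $(p^2-\partial_\xi^2)\psi_n=\ell(\ell+1)S\psi_n$ and the ladder relations

$$\psi_n'+\ell T\psi_n=n\psi_{n-1},\qquad\psi_n'-(\ell+1)T\psi_n=-(n+2p+1)\psi_{n+1}.$$

Define the moments

$$a_n=\int a\psi_n\,d\xi,\qquad L_n=-\int a(\psi_n''+2S\psi_n)\,d\xi,\qquad J_n=\int a(T\psi_n'+2S\psi_n)\,d\xi .$$

Multiplying (2b) by $\psi_n$ and integrating gives $\int SF\psi_n\,d\xi=d_nJ_n$, with $d_n=\gamma/[\ell(\ell+1)+\gamma]$. Equation (2a) then gives $\Lambda a_n+L_n+2C_1d_nJ_n=0$.

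In terms of $X_n^+=L_n+(\ell+2)J_n$ and $X_n^-=L_n-(\ell-1)J_n$, this reads

$$(2\ell+1)\Lambda a_n+u_nX_n^++v_nX_n^-=0,\tag{19}$$

where

$$u_n=\ell-1+2C_1d_n,\qquad v_n=\ell+2-2C_1d_n=\frac{Z(\ell)}{\ell(\ell+1)+\gamma}.$$

Since $p\le\rho<2$, we have $v_0\le0$ and $v_n>0$ for $n\ge2$. Also $u_n>0$ for $n\geq1$, and $u_0=2p+1-v_0>0$.

By the ladder relations, the functions multiplying $a$ in $X_n^+$ and $X_n^-$ are, respectively,

$$(\ell+1)\psi_n+(n+2p+1)(\partial_\xi-T)\psi_{n+1},\qquad-\ell\psi_n-n(\partial_\xi-T)\psi_{n-1}.$$

The same relations give

$$(2\ell+1)(\partial_\xi-T)\psi_n=\ell n\psi_{n-1}-(\ell+1)(n+2p+1)\psi_{n+1}.$$

Set $\Delta_n=(\ell+1)(n+2)a_n-(\ell+2)(n+2p+1)a_{n+2}$. It follows that

$$X_n^+=\frac{n+2p+2}{2\ell+3}\,\Delta_n,\qquad X_n^-=-\frac{n-1}{2\ell-1}\,\Delta_{n-2}\quad(n\ge2),\tag{20}$$

while $X_1^-=0$ and $X_0^-=-pa_0$.

Now write $a_n=g_nY_n$, where

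$$g_0=g_1=1,\qquad\frac{g_{n+2}}{g_n}=\frac{(\ell+1)(n+2)}{(\ell+2)(n+2p+1)}.$$

Then $\Delta_n$ is proportional to $Y_n-Y_{n+2}$. With $Y_{-2}=Y_{-1}=0$, Eq. (19) becomes

$$\Lambda Y_n+R_n^+(Y_n-Y_{n+2})+R_n^-(Y_n-Y_{n-2})=0 .\tag{21}$$

The rates are

$$R_n^+=\frac{u_n(\ell+1)(n+2)(n+2p+2)}{(2\ell+1)(2\ell+3)}>0,$$

$$R_n^-=\frac{v_n\,\ell\,(n-1)(n+2p-1)}{(2\ell+1)(2\ell-1)}>0\quad(n\ge2),\qquad R_1^-=0,\qquad R_0^-=-\frac{p\,v_0}{2p+1}\ge0 .$$

This is a birth–death recurrence. Its loss rate $R_0^-$ changes sign exactly at the threshold $p=\rho$.

We next show that $Y_n\to0$. The ratio $g_{n+2}/g_n$ is $1-2p/n+O(n^{-2})$, so $g_n\asymp n^{-p}$. The standard bound for Jacobi polynomials [12, Theorem 7.32.2] states that

$$|Q_n(T)|\le\text{const}\cdot\min\{1,(n\operatorname{sech}\xi)^{-p-1/2}\}.$$

Thus $n^p\psi_n$ is uniformly bounded and tends to zero pointwise. Since $a$ is integrable, dominated convergence gives $Y_n\to0$.

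If the $Y_n$ do not all vanish, take the largest $n$ at which $|Y_n|$ is maximal. Multiply (21) by $\bar Y_n$ and take the real part. All three terms are nonnegative and the second is strictly positive, a contradiction. So all $a_n$ vanish. Completeness of the polynomials gives $a=0$, and then (2a) gives $F=0$. This proves (18).

The same identities show that $\alpha^0\neq0$. Consider an even solution with $\Lambda=p=0$ satisfying (16). The boundary terms in the integrations by parts vanish because of (16). The integrals $L_n$, $J_n$ and $\Delta_n$ converge, since their test functions are $O(S)$.

Equations (19) and (20), with $X_0^-=0$, then give $\Delta_0=\Delta_2=\dots=0$ in turn. The polynomials $(Q_n-Q_{n+2})/(1-T^2)$ with $n$ even span the even polynomials, so again $a=F=0$. Since $\alpha^0$ is real, continuous and positive at $C_1=1$, we conclude that

$$\alpha^0>0\qquad\text{for }1\le C_1<2+3/|\Gamma|.\tag{22}$$

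### 4.4 The effect of finite $\tau$, $K_3$ and $\beta$

For $\mathrm{Re}\,\sigma\ge0$ we have $|\Lambda|\ge2\tau|\sigma|$ and $|\Lambda|\ge2k^2$. Therefore

$$|N-N_0|\le(1/\tau+K_3)\,|\Lambda| .\tag{23}$$

Consider a sequence of parameters with $1<C_1\le C_*$, $h_0<h<h_c$ and $|\beta|+1/\tau+K_3\to0$. Suppose each has a mode with $\mathrm{Re}\,\sigma\ge0$ and $\Lambda\ne0$.

By the bound of Sec. 4.1 we can pass to a subsequence along which $\Lambda$, $C_1$, $\rho$ and $p$ converge. By (23), the limits of $p$ and $\rho$ satisfy $0\le p_\infty\le\rho_\infty<2$. By (18) and continuity of $E$ and $E_o$, we must have $q\to0$.

Odd modes are excluded, because $E_o/q$ has a nonzero limit by (a) or (b). For even modes with $\rho_\infty>0$ there are three cases.

1. If $0<p_\infty<\rho_\infty$, then $E\to p_\infty\Phi(p_\infty)>0$.
2. If $p_\infty=\rho_\infty$, then by (23), $E=\sqrt{N_0}\,\Phi(\kappa)+q\,(\partial_qE+o(1))$. Here $\Phi(\kappa)>0$ since $\kappa<\rho$. The limit of $\partial_qE$ is positive by (14), since $D=\gamma\rho B>0$ at $\beta=0$. So $\mathrm{Re}\,E>0$.
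3. If $p_\infty=0$, use (15). The limits $\alpha^0$ and $\Phi(0)$ are positive, by (22) and (12). Since $q$ and $p$ lie in the sector $|\arg|\le\pi/4$, again $\mathrm{Re}\,E>0$.

Each case contradicts $E=0$. Such a sequence must therefore have $C_1\to1$, even modes, and $q,p,r\to0$. We treat this remaining case in Sec. 4.5.

A restriction on $\tau$ and $K_3$ cannot be dropped. For large $|N|$, Eq. (2b) gives $\|F\|+\|F'\|=O(|N|^{-1/2})\|a\|_{H^1}$. The simple eigenvalue $\Lambda=1$, $a=\operatorname{sech}\xi$ of the uncoupled equation then persists under this small analytic perturbation. It gives $\tau\sigma\simeq\frac12-k^2$. So the PJL is unstable for small enough $\tau$, and also for large enough $K_3$, in the latter case to modes with $0<k^2<\frac12$.

### 4.5 Competition with the zig-zag instability

In the remaining case, put $\zeta=r-\rho$. By (17), a mode satisfies

$$\gamma q=p\,\zeta\,(1+o(1)).$$

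Hence $\zeta\ne0$ and $q=o(p)$. By (23), $p=\sqrt{N_0}\,(1+o(1))$, and so $|\arg\zeta|\le\pi/4+o(1)$. Equation (9) now gives

$$r^2-\kappa^2=2pq\,(1+o(1))=2\eta\,\zeta\,(1+o(1)),\qquad\eta=\frac{N_0}\gamma=\beta+\frac{\kappa^2}\gamma>0 .$$

Substituting $r=\rho+\zeta$ yields

$$\zeta+\frac{\rho^2-\kappa^2}{\zeta}=2\eta\,(1+o(1))-2\rho .\tag{24}$$

*Proof of III.* If III were false, there would be a sequence as in Sec. 4.4 with $\beta\le\theta\rho$. Since $\kappa<\rho$, the left side of (24) has positive real part. Since $0<\eta\le(\theta+o(1))\rho$, the right side eventually has negative real part. This is a contradiction. ∎

*Proof of IV.* Here $\eta/\rho\to b$. Let $b$ be finite and $1/\tau+K_3\to0$. If modes exist along a subsequence, then (24) shows that $\zeta/\rho$ is bounded. Each of its limit points solves

$$X^2-2(b-1)X+1-s^2=0,\qquad|\arg X|\le\pi/4.\tag{25}$$

This is solvable exactly when $b>1$ and $1-s^2\le2(b-1)^2$. The stability statement follows.

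Conversely, if $1-s^2<2(b-1)_+^2$, the quadratic has a root with $|\arg X|<\pi/4$. Take $k=0$ and $q=\sqrt{N_0}\,\rho X/\gamma$ with $X$ in this open sector, so that $\mathrm{Re}\,\sigma>0$. By (17) and (9),

$$\frac E{(2+\gamma)G\sqrt{N_0}\,\rho}\longrightarrow X+1-\sqrt{s^2+2bX}$$

locally uniformly, provided $1/\tau$ is bounded. The limit vanishes at the root, so Hurwitz's theorem gives an unstable eigenvalue. For $b=\infty$, scale with $\eta$ instead of $\rho$. The limit is then $X-\sqrt{2X}$, which vanishes at $X=2$. ∎

Since $h_c-h=(\rho^2-\kappa^2)/2$, the stability condition is (8). On its boundary for $b>1$, the roots are $X=(b-1)(1\pm i)$. To leading order this gives

$$\sigma=\frac{q^2}{2\tau}=\pm\, i\,\frac{\beta(\beta-\rho)^2}{\gamma\tau}.$$

## 5. Conclusion

The condition $C_1>1$, proposed in Ref. [4], is necessary for a stable PJL at every $\beta$. The neutral threshold is exactly (4). For a fast director and small $\beta$, it is the sharp boundary of stability against all two-dimensional perturbations.

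The conditions $C_1>1$ and $\beta>0$ are not sufficient. Even with a fast director, near $C_1=1$ the coupling must lie in the range $-\rho^2/\gamma<\beta<(1+1/\sqrt2)\rho$ to leading order.

The twist model of Ref. [4] gives $C_1\le1.14$. By (5), the PJL can then be stable only within 1% in $h$ of the instability of the surrounding rolls. For $\beta>0$, this supports identifying the observed onset of PJL with the zig-zag threshold, as was done in Ref. [4].

Three questions remain open. We have proved spectral, not nonlinear, stability. The constant $\varepsilon$ in III is not explicit, so we do not establish stability at the value $\tau=0.5$ used in Ref. [4]. Finally, for the example given there, we prove instability for all $h\ge h_c$ and just below $h_c$, but not on the whole interval down to $h_0$.

## References

[1] J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967).

[2] A. G. Rossberg, A. Hertrich, L. Kramer, and W. Pesch, Phys. Rev. Lett. **76**, 4729 (1996).

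[3] S. Komineas, H. Zhao, and L. Kramer, Phys. Rev. E **67**, 031701 (2003).

[4] S. Tatsumi, A. G. Rossberg, and M. Sano, arXiv:nlin/0412002. Equation numbers refer to this version.

[5] H. Zhao, Ph.D. thesis, Universität Bayreuth (2000), as cited in Ref. [4].

[6] O. A. Skaldin, V. A. Delev, E. S. Shikhovtseva, Yu. A. Lebedev, and E. S. Batyrshin, Pis'ma Zh. Eksp. Teor. Fiz. **100**, 181 (2014); V. A. Delev, O. A. Skaldin, and Yu. I. Timirov, *ibid.* **119**, 59 (2024).

[7] A. Doelman, G. Hek, and N. Valkhoff, J. Nonlinear Sci. **14**, 237 (2004).

[8] R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. Lond. A **340**, 47 (1992).

[9] R. A. Gardner and K. Zumbrun, Commun. Pure Appl. Math. **51**, 797 (1998); T. Kapitula and B. Sandstede, Physica D **124**, 58 (1998).

[10] T. Kapitula and J. Rubin, Nonlinearity **13**, 77 (2000).

[11] M. E. H. Ismail and E. Koelink, arXiv:0810.4558 and arXiv:1108.5716.

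[12] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975).
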